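# Finite entailment of two-way regular queries with inverses and counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutiérrez-Basulto, Gutowski, Ibáñez-García and Murlak proved that finite entailment of one-way unions of conjunctive regular path queries (UCRPQs) over ALC is 2ExpTime-complete. We obtain the same bound for two-way queries, even with conjunction nested under the Kleene star, and for ALC extended by any two of inverses, counting and nominals. With all three the problem is known to be undecidable. As a consequence, finite satisfiability is 2ExpTime-complete for guarded negation transitive closure logic and ExpTime-complete for PDL with loops and converse.

## 1. Introduction

A knowledge base (KB) *finitely entails* a query if all its finite models satisfy the query.

### Previous results

- For ALC and one-way UCRPQs, finite entailment is 2ExpTime-complete [13]. That paper leaves open tests, two-way queries, inverses, counting and nominals.
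- Its sequel [14] treats one-way queries with inverses or counting, but not both. It treats two-way queries under restrictions on concatenation or on existential axioms. Conjunctive queries with transitive closures of roles were handled over ALCOI and ALCOQ in [11].
- Bednarczyk and Swoboda [4, §1] report a 2026 theorem of Gutowski that gives decidability of CRPQ entailment in a further setting, without a complexity bound. I know that theorem only through their report, so I claim no priority for bare decidability in the cases it covers.
- Finite entailment of two-way path queries is undecidable for ALCOIF, and hence for ALCOIQ [21].
- Finite satisfiability of PDL with loops has been open since the 1980s. The best result, from October 2026, is ExpTime-completeness when every negated non-atomic loop has the form loop(π⁺) [4]. That paper lists the full logic and its extensions with intersection as open.

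### New results

*Regular queries* and their *width* are defined in §2. They include unions of conjunctive two-way regular path queries (UC2RPQs) with tests, and the width is at most the size. The logics ZIQ, ZOI and ZOQ [7], recalled in §6, contain ALCQI, ALCOI and ALCOQ respectively.

**Theorem 1.** Finite entailment of regular queries over ZIQ, ZOI and ZOQ is decidable in time $2^{n^{O(w)}}$. Here $n$ is the input size, with numbers in binary, and $w$ is the query width. The problem is 2ExpTime-complete, and it is ExpTime-complete for each fixed width.

The lower bounds come from [13] and from ALC satisfiability. Together with [21], Theorem 1 settles finite UC2RPQ entailment for every extension of ALC by a subset of inverses, counting and nominals.

**Theorem 2.** Finite satisfiability is:

1. 2ExpTime-complete for guarded negation transitive closure logic (GNTC) [8];
2. in 2ExpTime for PDL with intersection and converse (ICPDL);
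3. ExpTime-complete for PDL with loops and converse.

### Method and external tools

Consider the product of a finite graph with a query automaton. An arc inside a strong component can be reversed without changing reachability, and every other arc increases a rank. Section 3 shows that this is the only effect of finiteness: any finite graph with a locally consistent annotation of this kind has a finite cover that avoids the query. Finding such an annotated graph is a linear problem over tuples of ordered values, which we solve in §4.

We use Farkas' lemma, polynomial-time linear programming, and the following two theorems. These two enter only the correctness proofs.

**Herwig–Lascar theorem** ([15, §3]; see also [2, Prop. 3.20]). Let $F$ be a free group of finite rank. Consider a finite system of conditions, each of the form $\xi\in\eta gH$, where $\xi,\eta$ are unknowns, $g\in F$, and $H\le F$ is finitely generated. If the system has no solution in $F$, then it has no solution in some finite quotient of $F$.

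**Pestov's theorem** [19]. Every continuous action of $\mathrm{Aut}(\mathbb Q,<)$ on a nonempty compact Hausdorff space has a fixed point. The basic neighbourhoods of the identity are the pointwise stabilisers of finite sets.

Several ideas have precedents. Reversing arcs in strong components comes from work on profinite closures [1, 20]. Bounded ranks appear in finite-model reasoning in [5], and counting types by linear constraints appears in [18]. Our automata for conjunctions adapt the product construction of [12] and the query splitting of [13].

## 2. Regular queries and the core problem

*Regular formulas* are given by
$$\varphi::=R(\bar t)\mid t=t'\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\exists z\,\varphi\mid\mathcal A(t,t').$$
Terms are variables or individual names. In a *path atom* $\mathcal A(t,t')$, $\mathcal A$ is a nondeterministic finite automaton (NFA). Its transitions are labelled by regular formulas $\psi(x,y)$ with no other free variables. The atom holds of $(a,b)$ if there are an accepted word $\psi_1\cdots\psi_l$ and elements $a=a_0,\dots,a_l=b$ with $\psi_j(a_{j-1},a_j)$ for all $j$.

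A *regular query* is a regular sentence. Size is measured without sharing subformulas. Regular formulas are preserved by homomorphisms.

Relational atoms and equalities have *width* 1. Width adds under $\wedge$, takes the maximum under $\vee$, and is unchanged by $\exists$. The width of a path atom is one plus the maximum width of its labels.

Fix finite sets of binary *roles* and unary *labels*. The labels include $\mathsf{start}$, and $\mathsf{dom}_r,\mathsf{ran}_r$ for each role $r$. A *network* is a finite structure in which $\mathsf{start}$ is nonempty and each $r$ is a bijection from $\mathsf{dom}_r$ onto $\mathsf{ran}_r$. Queries over networks contain no individual names. They may use any Boolean combination $\beta(x)$ of labels as an atom of width 1.

**Theorem 3.** Whether some network falsifies a given query $\Phi$ of width $w$ is decidable in time $2^{n^{O(w)}}$, where $n$ is the total size of $\Phi$ and the signature.

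Sections 3–5 prove Theorem 3. Sections 6 and 7 derive Theorems 1 and 2 from it.

We view networks as labelled directed multigraphs. A *covering* is a graph morphism that preserves labels exactly and is bijective on the outgoing edges, and on the incoming edges, at each vertex. We use these standard facts:

- A nonempty cover of a connected graph maps onto it.
- A nonempty finite cover of a connected network is a network.
- Finitely many finite connected covers of a connected graph have a common finite connected cover, namely a component of their fibre product.

If a network falsifies $\Phi$, then so does the component of a start vertex. So it suffices to consider connected networks.

## 3. Local certificates for avoiding a query

### 3.1 Expressions

An *expression* denotes a binary relation and has one of three forms.

- A role $r$, or a test $\beta?$, which denotes $\{(v,v):\beta(v)\}$. Its *weight* is 2.
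- An NFA with transitions labelled by expressions $\pi_1,\dots,\pi_m$. Its weight is its number of states plus $2+\sum_i\mathrm{wt}(\pi_i)$.
- A *pattern*. This is a finite set $X$ of variables, two distinct variables $x,y\in X$, and atoms $\pi_i(s_i,t_i)$ with distinct $s_i,t_i\in X$. It denotes the pairs $(h(x),h(y))$ for assignments $h$ satisfying all its atoms. Its weight is $2^{|X|}\prod_i(1+\mathrm{wt}(\pi_i))$.

**Lemma 4.** A formula $\psi(x,y)$ of size at most $n$ and width $w$ can be converted to an equivalent expression of depth $O(w)$ and weight at most $K^w$, where $K=O(n^2)$.

*Proof.* We use induction on $w$. Outside path atoms, rename bound variables apart, pull out the quantifiers and distribute $\wedge$ over $\vee$. At most $n^j$ of the resulting conjunctions have $j$ atoms. In each, the widths $w_1,\dots,w_j$ of the atoms sum to at most $w$.

Write equality as $\top?$. Using a fresh $z'$, write $\beta(z)$ as $\beta?(z,z')$, and $\theta(z,z)$ as $\theta(z,z')\wedge\top?(z,z')$. Drop unused quantified variables. Each conjunction is now a pattern with $O(j)$ variables.

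By induction, the $i$-th original atom has weight $O(n)K^{w_i-1}$. So the pattern has weight at most $(cn)^jK^{w-j}$ for a constant $c\ge2$. The disjunction is a two-state NFA of weight at most $4+K^w\sum_{j\ge1}(cn^2/K)^j$. For $K=4cn^2$ this is at most $K^w$. ∎

Apply the lemma to $\Phi$ with dummy variables $x,y$. The resulting expression $\pi_\Phi$ is nonempty exactly when $\Phi$ holds. From now on, "expression" means an occurrence of a subexpression of $\pi_\Phi$.

Each expression $\pi$ gets a state set $Q_\pi$ with distinguished states $\mathsf{in}_\pi$ and $\mathsf{out}_\pi$. We omit the subscript when it is clear.

For a role or a test, these are the only two states. For an NFA, $Q_\pi$ is the disjoint union of these two states, the states of the NFA, and the sets $Q_{\pi_i}$.

For a pattern, say that $Y\subseteq X$ *cuts* atom $i$ if it contains exactly one of $s_i,t_i$. The states are the *configurations* $(Y,f)$, where $f$ assigns a state $f(i)\in Q_{\pi_i}$ to each atom $i$ cut by $Y$. For $z\in X$ let $c_z=(\{z\},f_z)$, where $f_z(i)=\mathsf{in}_{\pi_i}$ if $z=s_i$ and $f_z(i)=\mathsf{out}_{\pi_i}$ if $z=t_i$. Put
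$$\mathsf{in}_\pi=c_x,\qquad \mathsf{out}_\pi=(X\setminus\{y\},f_y).$$
Suppose that $Y,Y'$ are disjoint and that $f,f'$ agree on the atoms cut by both. Then we define $(Y,f)\oplus(Y',f')$ to consist of $Y\cup Y'$ and the restriction of $f\cup f'$ to the atoms cut by $Y\cup Y'$.

The weight of $\pi$ bounds both $|Q_\pi|$ and the sum of the weights of its immediate subexpressions. Hence
$$\sum_\pi|Q_\pi|\le n^{O(w)}.\tag{1}$$

### 3.2 Certificates

A *step* in a graph with vertex set $V$ is an edge $e$, a formally reversed edge $e^{-1}$, or a *stay* at a vertex $v$. We denote the stay by $v$; it is its own inverse.

An *arc system* on a set $Q$ consists of a relation $\to_d$ on $Q$ for each step $d$, and a *rank* function $\rho:V\times Q\to\mathbb Q$. It must satisfy two conditions.

- **(A1)** Each $\to_v$ is reflexive. Let $d,d'$ be consecutive steps such that one is a stay or $d'=d^{-1}$, so that $dd'$ reduces to a single step. Then $p\to_dq\to_{d'}q'$ implies $p\to_{dd'}q'$.
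- **(A2)** If $d$ goes from $u$ to $v$ and $p\to_dq$, then $\rho(u,p)\le\rho(v,q)$. If equality holds, then also $q\to_{d^{-1}}p$.

We regard $p\to_dq$ as an arc from $(u,p)$ to $(v,q)$. A *run* is a path of arcs, and $(u,p)\Rightarrow(v,q)$ means that a run exists.

For a pattern, say that $(Y,f)$ *moves to* $(Y,f')$ *along* $d$ if the following holds for each cut atom $i$, in the arc system of $\pi_i$:
$$f(i)\to_d f'(i)\ \text{ if }s_i\in Y,\qquad f'(i)\to_{d^{-1}}f(i)\ \text{ if }t_i\in Y.$$

A *certificate* consists of an arc system on each $Q_\pi$ and the vertex annotations $U_v,Z_v$ below, subject to the following conditions.

- **(C1)** For a role $r$, we have $\mathsf{in}\to_e\mathsf{out}$ for each $r$-edge $e$. For a test $\beta?$, we have $\mathsf{in}\to_v\mathsf{out}$ whenever $\beta(v)$.
- **(C2)** For an NFA $\pi$, all arcs of each $\pi_i$ are arcs of $\pi$. At every vertex there are stay arcs from $\mathsf{in}_\pi$ to the initial states, and from the final states to $\mathsf{out}_\pi$. For each transition $(q,\pi_i,q')$ there are stay arcs $q\to\mathsf{in}_{\pi_i}$ and $\mathsf{out}_{\pi_i}\to q'$.
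- **(C3)** For each pattern $\pi$ there are sets $U_v\subseteq Q_\pi$ such that:
  - (a) $U_v$ contains every $c_z$ and is closed under $\oplus$;
  - (b) if $c$ moves to $c'$ along a step $d$ from $u$ to $v$, then $c\to_dc'$, and $c\in U_u$ implies $c'\in U_v$;
  - (c) $c\to_vc\oplus c'$ whenever $c'\in U_v$ and the sum is defined.
- **(C4)** For $\pi_\Phi$ there are sets $Z_v$ of states with $\mathsf{in}\in Z_v$ and $\mathsf{out}\notin Z_v$, such that $\{(v,q):q\in Z_v\}$ is closed under arcs.

Every condition concerns either one vertex or one edge with its endpoints. In particular, certificates pull back along coverings.

**Lemma 5.** A network that falsifies $\Phi$ has a certificate.

*Proof.* We construct the arc systems bottom-up and maintain the property
$$(u,\mathsf{in}_\pi)\Rightarrow(v,\mathsf{out}_\pi)\quad\text{implies that $\pi$ holds of }(u,v).\tag{2}$$

For a pattern, say that $h:Y\to V$ *realises* $(Y,f)$ at $v$ if, for every atom $i$:

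- $(h(s_i),\mathsf{in})\Rightarrow(h(t_i),\mathsf{out})$ when both ends are in $Y$;
- $(h(s_i),\mathsf{in})\Rightarrow(v,f(i))$ when only $s_i$ is in $Y$;
- $(v,f(i))\Rightarrow(h(t_i),\mathsf{out})$ when only $t_i$ is in $Y$.

Let $U_v$ be the set of configurations realised at $v$. The assignment $z\mapsto v$ realises $c_z$. Moves preserve realisation with the same assignment, and a sum is realised by the union of the two assignments. So the sets $U_v$ have the required closure properties.

For any expression, first take only the arcs demanded by (C1)–(C3). For a step $d$ from $u$ to $v$, declare $p\to_dq$ if $(v,q)$ is reachable from $(u,p)$ by demanded arcs. This does not change reachability, and it gives (A1).

Let $\rho(v,q)$ be the number of pairs from which $(v,q)$ is reachable. This number does not decrease along an arc. It stays equal only if the two ends reach each other. This gives (A2).

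It remains to check (2) for runs of demanded arcs. For roles and tests it is immediate. For an NFA, such a run enters $Q_{\pi_i}$ only at $\mathsf{in}_{\pi_i}$ and leaves only at $\mathsf{out}_{\pi_i}$, so the induction hypothesis applies.

For a pattern, every configuration on a run from $(u,c_x)$ is realised by an assignment with $x\mapsto u$. At $(v,\mathsf{out})$, extend this assignment by $y\mapsto v$. Every atom then has a complete run, so it holds by induction.

Finally, let $Z_v$ be the set of states $q$ of $\pi_\Phi$ such that $(u,\mathsf{in})\Rightarrow(v,q)$ for some $u$. Since $\pi_\Phi$ is empty, (2) gives (C4). ∎

### 3.3 From a certificate to a countermodel

A *match* of a pattern in a certified graph is a map $h:X\to V$ with $(h(s_i),\mathsf{in}_{\pi_i})\Rightarrow(h(t_i),\mathsf{out}_{\pi_i})$ for every atom $i$.

**Lemma 6.** If $h$ is a match of a pattern $\pi$ in a certified tree, then $(h(x),\mathsf{in}_\pi)\Rightarrow(h(y),\mathsf{out}_\pi)$.

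*Proof.* By (A1), the run for atom $i$ can be shortened to follow the geodesic from $h(s_i)$ to $h(t_i)$. So we can choose a state $q_i(v)$ at each vertex $v$ of that geodesic such that:

- consecutive states are joined by arcs;
- a stay arc leads from $\mathsf{in}$ to the first state;
- a stay arc leads from the last state to $\mathsf{out}$.

If the geodesics of all atoms cut by $Y$ contain $v$, write $[Y]_v$ for the configuration $(Y,\,i\mapsto q_i(v))$.

Root the tree at $h(y)$. Let $Y_v$ be the set of variables other than $y$ that are mapped into the subtree of $v$. We prove two statements bottom-up, over the finitely many $v$ with $Y_v\ne\emptyset$:
$$[Y_v]_v\in U_v,\qquad\text{and}\qquad (h(x),c_x)\Rightarrow(v,[Y_v]_v)\ \text{ if }x\in Y_v.$$

The configuration $[Y_v]_v$ is the $\oplus$-sum of the following configurations:

- $[\{z\}]_v$, for each $z\ne y$ with $h(z)=v$. The configuration $c_z$ moves to it along the stay at $v$.
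- $[Y_u]_v$, for each child $u$ with $Y_u\neq\emptyset$. The geodesic of each atom cut by $Y_u$ uses the edge between $u$ and $v$. So $[Y_u]_u$ moves to $[Y_u]_v$ along the step from $u$ to $v$.

By induction and (C3a,b), all summands lie in $U_v$, and hence so does their sum. If $x\in Y_v$, a run from $(h(x),c_x)$ reaches the summand containing $x$. By (C3c), it can then add the other summands one at a time. This proves both statements.

At the root, $[X\setminus\{y\}]_{h(y)}$ moves to $\mathsf{out}_\pi$ along a stay. ∎

**Lemma 7.** Let $G$ be a finite connected certified graph and $\pi$ a pattern. There is a finite connected cover $p:G_1\to G$ such that every match $h$ of $\pi$ in $G_1$ satisfies $(ph(x),\mathsf{in}_\pi)\Rightarrow(ph(y),\mathsf{out}_\pi)$ in $G$.

*Proof.* Let $F$ be the free group on the edges of $G$. Each run has a label in $F$, the product of its steps, where stays count as 1.

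For a quotient $\Gamma$ of $F$, define a cover $G_\Gamma$ with vertex set $V\times\Gamma$. An edge $e$ from $u$ to $v$ lifts to the edges from $(u,g)$ to $(v,ge)$. The graph $G_F$ is a forest, because a nonempty walk without backtracking has a nontrivial label.

For $a\in V\times Q_{\pi_i}$, let $H_a$ be the set of labels of runs from $a$ to $a$. The rank is constant on the strong component of $a$, so (A2) makes every arc in that component reversible. Thus $H_a$ is the image of the fundamental group of a finite graph. It is therefore a finitely generated subgroup of $F$.

The labels of the runs from $a$ to $b$ form a finite union of products
$$H_{a_0}g_1H_{a_1}\cdots g_lH_{a_l}.\tag{3}$$
There is one product for each run $a=a_0,\dots,a_l=b$ without repetitions, whose arc labels are $g_1,\dots,g_l$. To see this, cut an arbitrary run at its last visit to $a_0$, then at its last visit to the next pair $a_1$, and so on.

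A *scheme* consists of a map $\bar h:X\to V$ and, for each atom $i$, one such product $P_i$ for runs from $(\bar h(s_i),\mathsf{in})$ to $(\bar h(t_i),\mathsf{out})$. The matches in $G_\Gamma$ are exactly the maps $z\mapsto(\bar h(z),\xi_z)$ such that, for some scheme,
$$\xi_{t_i}\in\xi_{s_i}P_i\quad\text{in $\Gamma$, for all }i.$$
By adding an unknown between consecutive cosets in (3), we obtain a system of the form in the Herwig–Lascar theorem.

There are finitely many schemes. Apply that theorem to each scheme that is unsolvable in $F$, and intersect the kernels of the resulting finite quotients. This gives a finite quotient $\Gamma$ such that every scheme solvable in $\Gamma$ is solvable in $F$. Let $G_1$ be a component of $G_\Gamma$.

A match in $G_1$ now yields a match in $G_F$ with the same projection to $G$. The group $F$ acts on $G_F$ by left multiplication. Since $G$ is connected, this action is transitive on the components. Translating each connected component of the pattern separately, we can place the whole match in one tree. Apply Lemma 6 and project the resulting run to $G$. ∎

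**Proposition 8.** Some network falsifies $\Phi$ if and only if some network has a certificate.

*Proof.* One direction is Lemma 5. For the other, we prove the following by induction on $\pi$.

> Every finite connected certified graph $G$ has a finite connected cover $p:G'\to G$ such that, whenever $\pi$ holds of $(u,v)$ in $G'$, we have $(pu,\mathsf{in}_\pi)\Rightarrow(pv,\mathsf{out}_\pi)$ in $G$.

Any further cover of $G'$ inherits this property, because coverings preserve expressions.

For roles and tests, take $G'=G$. For an NFA, take a common cover of the covers obtained for the $\pi_i$, and join the runs using (C2).

For a pattern, first take $G_1$ from Lemma 7. Apply the induction hypothesis to each $\pi_i$ over $G_1$, with the pulled-back certificate. Let $G'$ be a common cover of the results. An assignment satisfying the pattern in $G'$ projects to a match in $G_1$. Lemma 7 then gives the required run in $G$. This completes the induction.

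Given a certified network, pass to the component of a start vertex and apply the statement to $\pi_\Phi$. By (C4), no run leads from $\mathsf{in}$ to $\mathsf{out}$. Hence the network $G'$ falsifies $\Phi$. ∎

## 4. Circulations over ordered values

This section is independent of the preceding ones. Related linear problems are studied in [10] for unordered data and in [16] for single ordered values.

A *shape* is a symbol with an arity at most $k$, where $k\ge1$. Its *instances* are the terms $\sigma(a_1,\dots,a_m)$ with rational *values* $a_1<\dots<a_m$.

A *tile system* has finitely many tile shapes and finitely many port shapes. Their instances are called *tiles* and *ports*. For each tile shape, the system specifies an integer combination of port shapes applied to subsequences of its arguments. Thus each tile $t$ has a *boundary* $\partial t$ in the rational vector space $E$ whose basis is the set of ports.

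A *circulation* is a finite combination $\sum\lambda_tt$ with rational $\lambda_t\ge0$ and $\sum\lambda_t\partial t=0$. A tile is *usable* if it has positive coefficient in some circulation. Usability depends only on the shape.

**Theorem 9.** The usable shapes of a tile system of size $N$ can be computed in time $(N2^k)^{O(k)}$.

For a finite $S\subset\mathbb Q$, let $\mathrm{Aut}_S$ be the group of order automorphisms of $\mathbb Q$ that fix $S$ pointwise. The terms *$S$-orbit* and *$S$-invariant* refer to this group. A *gap* is a maximal interval of $\mathbb Q\setminus S$. The $S$-orbit of an instance is determined by its shape, its values in $S$, and the number of its values in each gap. We represent $S$-invariant sets as lists of orbits.

### 4.1 The algorithm

The procedure $\mathrm{Prune}(S,X)$ takes an $S$-invariant set $X$ of tiles. If $|S|>k$, it returns $X$. Otherwise it applies the following rules until no application deletes anything, and returns what remains.

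**Rule 1.** Call a vector of $E$ *balanced* if its coefficients sum to zero on each $S$-orbit of ports. Delete an orbit $O\subseteq X$ if no nonnegative combination of tiles of $X$ with positive total weight on $O$ has balanced boundary. This test is a linear program with one variable per orbit.

**Rule 2.** Choose a gap $I$ and one of its two orientations. Order $I$ by that orientation, add a least element $\bot$, and fix $c\in I$. Initially let $p(t)$ be the greatest value of $t$ in $I$, or $\bot$ if there is none. Then repeat the following.

1. Compute $Y'=\mathrm{Prune}(S\cup\{c\},\{t\in X:p(t)\le c\})$.
2. If some $t\in Y'$ has $p(t)=c$, lower $p$ on the whole $S$-orbit of $t$. Each tile in that orbit gets its next smaller value in $I$, or $\bot$ if there is none. Return to step 1.
3. Otherwise delete from $X$ all tiles with $p(t)\ne\bot$, and end this application of the rule.

Throughout, $p(gt)=g\,p(t)$ for $g\in\mathrm{Aut}_S$.

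**Running time.** Each call involves at most $M=N2^{O(k)}$ orbits and at most $M$ successful deletions. Rule 2 has at most $2(k+1)$ choices of gap and orientation, and each makes at most $kM+1$ recursive calls. The recursion depth is at most $k+2$. So the total time is $(N2^k)^{O(k)}$.

**Soundness.** We claim that every circulation supported in $X$ is supported in $\mathrm{Prune}(S,X)$. We use downward induction on $|S|$. Rule 1 is clearly sound.

Suppose Rule 2 deletes a tile of the circulation. Let $c'\in I$ be the greatest final value of $p$ on its support. Apply an element of $\mathrm{Aut}_S$ that sends $c'$ to $c$. The result is a circulation supported in $\{t\in X:p(t)\le c\}$ that uses a tile with $p(t)=c$. By induction that tile belongs to $Y'$. So step 3 could not have been reached, a contradiction.

It remains to show that $\mathrm{Prune}(\emptyset,\text{all tiles})$ deletes every unusable tile.

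### 4.2 Three lemmas

**Lemma 10.** There is an $\mathrm{Aut}(\mathbb Q,<)$-invariant total preorder $\le$ on $E$, compatible with addition and nonnegative scaling, such that $\partial t\ge0$ for all tiles and $\partial t>0$ for all unusable tiles.

*Proof.* Let $\Omega$ be the set of convex cones $C\subseteq E$ such that:

- $C\cup-C=E$;
- $\partial t\in C$ for all tiles $t$;
- $-\partial t\notin C$ for all unusable tiles $t$.

Each instance of these conditions, including the cone conditions, defines a closed subset of the compact space $2^E$.

Take a finite set of tiles. For an unusable member $t$, the vector $-\partial t$ is not a nonnegative combination of their boundaries. By Farkas' lemma, some linear functional is nonnegative on all these boundaries and positive on $\partial t$. Sum these functionals over the unusable members. The set where the sum is nonnegative satisfies all conditions that concern the chosen tiles. By compactness, $\Omega\neq\emptyset$.

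The group acts on $\Omega$. The action is continuous because each vector involves only finitely many values. Pestov's theorem gives an invariant $C\in\Omega$. Put $u\le v$ when $v-u\in C$. ∎

Fix this preorder. Write $t\preceq t'$ if $\partial t\le m\,\partial t'$ for some positive integer $m$. This is an invariant total preorder on tiles. We write $\prec$ for its strict part.

The next lemma is essentially Isbell's observation on order-preserving injections [17]. We include a proof.

**Lemma 11.** If $v\in E$ is balanced with respect to $S$, there are finitely many $g_j\in\mathrm{Aut}_S$ and integers $\mu_j$ with $\sum\mu_j=1$ and $\sum\mu_jg_jv=0$.

*Proof.* Consider formal integer combinations of increasing tuples of rationals. Let $d_i$ delete the $i$-th entry, so that $d_jd_i=d_{i-1}d_j$ for $j<i$. We construct combinations $\nu_m$ of $m$-tuples such that $d_i\nu_m=\nu_{m-1}$ for all $i\le m$. Let $\nu_0$ be the empty tuple.

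Given $\nu_{m-1}$, start with $y_0=0$. Suppose $d_jy_{i-1}=\nu_{m-1}$ for all $j<i$, and put $z=\nu_{m-1}-d_iy_{i-1}$. For $j<i$,
$$d_jz=d_j\nu_{m-1}-d_{i-1}\nu_{m-1}=0.$$
Obtain $z'$ by inserting a new $i$-th entry into every tuple of $z$. If $i<m$, insert the old $i$-th entry minus a fixed, sufficiently small $\varepsilon>0$. If $i=m$, insert a fixed, sufficiently large number.

Then $d_iz'=z$. For $j<i$, the inserted entry does not depend on the $j$-th entry, so $d_jz=0$ implies $d_jz'=0$. Hence $y_i=y_{i-1}+z'$ satisfies $d_jy_i=\nu_{m-1}$ for all $j\le i$. Put $\nu_m=y_m$.

The projection of $\nu_m$ to any $l$ positions is $\nu_l$. In particular, the coefficients of $\nu_m$ sum to 1.

Now, in each gap that contains exactly $m$ values occurring in $v$, place an order-isomorphic copy of $\nu_m$. Regard each of its tuples as a new position for those $m$ values. Take the product over all gaps, and extend each resulting map to an element of $\mathrm{Aut}_S$. This gives a combination $\sum\mu_jg_j$ with $\sum\mu_j=1$.

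For a port $b$ occurring in $v$, the projection property shows that $\sum\mu_jg_jb$ depends only on the $S$-orbit of $b$. Since $v$ is balanced, $\sum\mu_jg_jv=0$. ∎

The third lemma expresses the lexicographic nature of invariant orders; compare the domination lemma of [6].

**Lemma 12.** Let $X$ be a nonempty $S$-invariant set of tiles with no $\preceq$-greatest element. Then there are an oriented gap $I$ and an $\mathrm{Aut}_S$-equivariant map $p^*:X\to I\cup\{\bot\}$ such that:

- $p^*(t)$ is a value of $t$ if the orbit of $t$ is cofinal in $X$, and is $\bot$ otherwise;
- $p^*(t)<p^*(t')$ implies $t\prec t'$.

At least one orbit is cofinal.

*Proof.* There are finitely many orbits, so some orbit is cofinal. A non-cofinal orbit lies strictly below some element of each cofinal orbit. By invariance, it lies strictly below all elements of each cofinal orbit. So it remains to treat the cofinal orbits.

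*One orbit.* Identify a cofinal orbit with the set of its tuples of values outside $S$. This is an open convex subset of some $\mathbb Q^m$. For $\delta\in\mathbb Q^m$ and small $\varepsilon>0$, the orbit of the pair $(\bar a,\bar a+\varepsilon\delta)$ depends only on the signs of the coordinates of $\delta$. Call $\delta$ positive, null or negative according as the second tile is above, equivalent to, or below the first.

Composing small displacements shows that this defines a total preorder on $\mathbb Q^m$ compatible with addition. Subdividing the segment from $\bar a$ to $\bar b$ shows that $\bar a\prec\bar b$ exactly when $\bar b-\bar a$ is positive.

Choose a greatest vector $e$ among the signed unit vectors. It is positive, since the orbit has no greatest element. Adding at most $m-1$ signed unit vectors to $me$ gives a vector that is at least $e$. Therefore every displacement with a nonzero component in the direction of $e$ is positive.

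Call the coordinate of $e$ the *pivot*, and call the direction of $e$ *forward*. Within the orbit, moving the pivot forward strictly increases the tile, whatever happens to the other values.

*Two orbits.* Let $t\preceq t'$ lie in cofinal orbits, with pivots $a$ and $a'$. Choose $t_1\succ t'$ in the orbit of $t$, with pivot $a_1$. No $g\in\mathrm{Aut}_S$ can move $a$ forward beyond $a_1$ while moving $a'$ strictly backward. Indeed, that would give $gt'\prec t'\prec t_1\prec gt$, contradicting invariance.

Such a $g$ does exist in each of these cases:

- $a$ and $a'$ lie in different gaps;
- they lie in the same gap and have opposite forward directions;
- they have the same gap and direction, and $a'$ is strictly behind $a$.

So all cofinal orbits share one oriented gap, and $t\preceq t'$ implies $a\le a'$ in that orientation. Let $p^*$ be the pivot. ∎

### 4.3 Completeness

**Claim.** Let $Z\subseteq X$ be $S$-invariant sets of tiles, with $Z$ upward closed in $(X,\preceq)$. Suppose that every $t\in Z$ satisfies $\partial t>0$ and has all elements of $S$ among its values. Then $\mathrm{Prune}(S,X)\cap Z=\emptyset$.

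Theorem 9 follows by taking $S=\emptyset$, all tiles for $X$, and $Z=\{t:\partial t>0\}$.

*Proof.* We use downward induction on $|S|$. If $|S|>k$, then $Z$ is empty. Otherwise replace $X$ by $\mathrm{Prune}(S,X)$ and intersect $Z$ with it. Now neither rule deletes anything. Suppose for contradiction that $Z\neq\emptyset$.

*Case 1: $X$ has a greatest element $t_0$.* Then $t_0\in Z$, so $\partial t_0>0$. Every vector $v$ in the span $W$ of $\partial X$ lies between two multiples of $\partial t_0$. Hence
$$\ell(v)=\sup\{q\in\mathbb Q:q\,\partial t_0\le v\}$$
defines a monotone $\mathbb Q$-linear map $W\to\mathbb R$ with $\ell(\partial t_0)=1$.

We show that $\ell$ is $S$-invariant. For $g\in\mathrm{Aut}_S$, the tile $gt_0$ is also greatest, so $\chi(g):=\ell(g\,\partial t_0)>0$. For rationals $q<\ell(v)<q'$ we have $q\,\partial t_0\le v\le q'\partial t_0$. Applying $g$ and then $\ell$ gives $\ell(gv)=\chi(g)\ell(v)$.

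Thus $\chi$ is a homomorphism to $\mathbb R_{>0}$ that is trivial on the stabiliser of $t_0$. That stabiliser has finitely many double cosets, because pairs of tiles form finitely many orbits. So the image of $\chi$ is a finite subgroup of $\mathbb R_{>0}$, and $\chi=1$.

Rule 1 does not delete the orbit of $t_0$. So some balanced vector $v=\sum_{t\in X}\lambda_t\partial t$ has nonnegative coefficients and positive total weight on that orbit. This gives $\ell(v)>0$. But Lemma 11 gives $\ell(v)=\sum\mu_j\ell(g_jv)=\ell(0)=0$, a contradiction.

*Case 2: $X$ has no greatest element.* Take $I$ and $p^*$ from Lemma 12. The set $Z$ is nonempty, upward closed and invariant, so it contains all cofinal orbits. Run Rule 2 on the oriented gap $I$. We show that $p\ge p^*$ holds throughout. It holds initially.

Assume $p\ge p^*$, and put
$$Y=\{t\in X:p(t)\le c\},\qquad Z'=\{t\in Y:p^*(t)=c\}.$$
Both sets are $(S\cup\{c\})$-invariant. Since $p^*\le c$ on $Y$, Lemma 12 shows that $Z'$ is upward closed in $Y$. Its tiles lie in $Z$ and contain the value $c$. By induction, $Z'$ is disjoint from $\mathrm{Prune}(S\cup\{c\},Y)$.

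So a tile selected in step 2 has $p^*(t)<c=p(t)$. Lowering $p$ on its orbit therefore preserves $p\ge p^*$. Consequently step 3 deletes all cofinal orbits, a contradiction. ∎

## 5. Proof of Theorem 3

A *vertex description* lists the labels of a vertex and all certificate data at it: the stay arcs, the sets $U_v$ and $Z_v$, and the ranks. An *edge description* lists a role, the descriptions of the source and the target, and the relations $\to_e$ and $\to_{e^{-1}}$ for all expressions.

The tiles are the descriptions that satisfy the certificate conditions. The values of a tile are its ranks. Its shape consists of the remaining data and the order pattern of the ranks. This is well defined because the conditions only compare ranks.

The ports are the triples $(r,+,\tau)$ and $(r,-,\tau)$, where $\tau$ is a vertex description. A vertex tile has boundary
$$\partial\tau=\sum_{r:\ \mathsf{dom}_r\in\tau}(r,+,\tau)+\sum_{r:\ \mathsf{ran}_r\in\tau}(r,-,\tau).$$
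An $r$-edge tile from $\tau$ to $\tau'$ has boundary $-(r,+,\tau)-(r,-,\tau')$.

Counting the descriptions in a certified network gives a circulation that uses a start vertex. Conversely, take such a circulation and scale it to integers. Create that many vertices and edges of each description. The boundary equations allow us to attach the ends of the $r$-edges bijectively to the vertices with matching descriptions in $\mathsf{dom}_r$ and in $\mathsf{ran}_r$. The result is a certified network.

By Proposition 8, some network falsifies $\Phi$ exactly when some vertex tile labelled $\mathsf{start}$ is usable. By (1), the arity is $k=n^{O(w)}$, and the system can be constructed in time $2^{n^{O(w)}}$. Theorem 9 gives the stated bound. ∎

## 6. Description logics: proof of Theorem 1

*Simple roles* $S$ are built from role names and their inverses using $\cap$, $\cup$ and $\setminus$. Concepts are built from concept names, nominals $\{a\}$ and $\exists S.\mathsf{Self}$ by:

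- Boolean operations;
- number restrictions ${\ge}m\,S.C$ and ${\le}m\,S.C$;
- $\exists T.C$ and $\forall T.C$, where $T$ is a regular expression over simple roles and concept tests.

A KB consists of concept inclusions, inclusions between simple roles, and assertions. ZIQ omits nominals. ZOQ omits inverses. ZOI allows only the number restrictions ${\ge}1$ and ${\le}0$. Queries may be two-way in all three cases. As in [13], distinct names denote distinct elements.

### Step 1: removing regular expressions from the KB

Give fresh names to all subconcepts and their negations. Write $S\sqsubseteq S'$ as $\top\sqsubseteq{\le}0\,(S\setminus S').\top$. Eliminate each axiom $A\sqsubseteq\forall T.B$ in the usual way, by propagating the states of an NFA with fresh concept names.

For an axiom $A\sqsubseteq\exists T.B$, take an NFA for $T$ followed by the test $B?$, with initial state $q_0$. Introduce fresh concept names $X_q,Y_\delta$ and role names $r_\delta$, for states $q$ and transitions $\delta$. Replace the axiom by:

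- $A\sqsubseteq X_{q_0}$;
- $X_q\sqsubseteq\bigsqcup_{\delta\text{ leaving }q}Y_\delta$ for each non-final $q$;
- $Y_\delta\sqsubseteq C\sqcap X_{q'}$ for $\delta=(q,C?,q')$;
- $Y_\delta\sqsubseteq{\ge}1\,(S\cap r_\delta).X_{q'}$ for $\delta=(q,S,q')$.

For each $q$, add the disjunct $\exists x\,\mathcal C_q(x,x)$ to the query. Here $\mathcal C_q$ accepts the nonempty transition sequences from $q$ to $q$. It reads a test transition as $Y_\delta(x)\wedge x=y$ and a role transition as $r_\delta(x,y)$.

In a finite model without these cycles, following the obligations must reach a final state, so the original axiom holds. Conversely, in a model of the original axiom, let $X_q$ mark the elements from which state $q$ can accept. Mark only those transitions that strictly decrease the distance to acceptance. This satisfies the new axioms and creates no such cycle.

We are left with atomic assertions and two kinds of axioms:

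- Boolean constraints on concept names, nominals and Self concepts;
- counting axioms $A\sqsubseteq{\ge}m\,S.B$ and $A\sqsubseteq{\le}m\,S.B$.

The size is polynomial, and the new query $\Phi$ has width $O(w)$.

### Step 2: allowing copies of the individuals

Let $a_1,\dots,a_s$ be the names in the KB and the query; we may assume $s\ge1$. Enumerate the exponentially many structures $D$ on these names that satisfy the assertions.

A *premodel for $D$* is a finite structure $J$ with the following properties.

- It contains one or more disjoint induced copies of $D$, with no edges between different copies. Their elements are called *named*.
- No unnamed element is adjacent to two copies of the same $a_i$.
- The axioms hold when $\{a_i\}$ is read as the set of copies of $a_i$.

Let $J/{\sim}$ be obtained by merging all copies of each $a_i$.

**Lemma 13.** A finite countermodel exists if and only if, for some $D$, there is a premodel $J$ with $J/{\sim}\not\models\Phi$.

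*Proof.* A finite countermodel is itself such a premodel, with one copy. For the converse, we give a finite model of the KB that maps homomorphically to $J/{\sim}$.

For ZIQ, take $J$ and interpret the names in one copy of $D$.

For ZOI, take $J/{\sim}$. Merging preserves concept names, loops, and the exact set of roles on each adjacent pair. Every adjacent pair of the quotient comes from an adjacent pair of $J$. So the ${\ge}1$ and ${\le}0$ axioms are preserved.

For ZOQ, keep the unnamed elements and one copy of $D$. Keep their outgoing edges, redirecting named targets to that copy. No two successors of an element are merged, so all forward counts are preserved. ∎

### Step 3: encoding premodels as networks

The *type* of an element records its concept names, its loops, and the name of which it is a copy, if any. The *link type* of a pair of distinct elements records the roles and inverse roles that hold of the pair.

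Represent an element by a *head* vertex followed by a list of *cells*, joined by a role $\mathsf{next}$. The heads are the vertices outside $\mathsf{ran}_{\mathsf{next}}$. There is one cell for each neighbour, except that links between named elements are supplied by $D$.

Call a network *legal* if it satisfies the following conditions.

1. There is no $\mathsf{next}$-cycle. All vertices of a list store the same type. This type satisfies the Boolean constraints and, if named, agrees with $D$.
2. Each cell also stores a link type and the type of a neighbour. Its own type and the neighbour's type are not both named.
3. Each cell lies in exactly one of the domain and the range of a role $\mathsf{mate}$, and heads lie in neither. Mates store the same two types, interchanged, and inverse link types.
4. The start vertices are the heads named $a_1$. A role $\mathsf{copy}_i$ maps them bijectively to the heads named $a_i$. These roles group the named heads into copies of $D$.
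5. For each counting axiom with bound $m$, each list carries a binary counter that saturates at $m+1$. At the head, it holds the contribution of loops and of $D$. It increases at each cell that records an $S$-successor in $B$. The last vertex of the list checks the axiom. Further counters check that at most one cell of the list records a neighbour named $a_i$.

Illegality is expressed by a polynomial-size disjunction of queries of the forms
$$\exists x\,\beta(x),\qquad \exists x,y\,(\beta(x)\wedge r(x,y)\wedge\beta'(y)),\qquad \exists x\,\mathsf{next}^+(x,x).$$
Stored data and counter updates are checked one bit at a time. This disjunction has constant width.

Every premodel has a legal encoding. Conversely, a legal network describes a structure $J$ on its heads. This structure is a premodel provided that the cells of each list lead to pairwise distinct other lists.

We can ensure this proviso by passing to a cover. Let $M$ be the set of $\mathsf{mate}$-edges, and take the vertex set $V\times\mathbb Z_3^M$. An edge $e\in M$ adds the unit vector $\mathbf e$, and the other edges add zero. The vectors $\pm\mathbf e$ are distinct and nonzero, so the proviso holds. Every query false in the original network remains false in the cover.

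It remains to translate $\Phi$. Let $\approx$ be the equivalence generated by $\mathsf{next}$ and by having the same name. It is defined by a path atom of constant width, and its classes are the elements of $J/{\sim}$. Translate as follows.

- Read concept names from the stored type, and replace equality by $\approx$.
- Replace each occurrence of $a_i$ in an atom by a quantified vertex named $a_i$.
- Replace $r(x,y)$ by $\exists x',y'\,(x\approx x'\wedge E_r(x',y')\wedge y'\approx y)$. Here $E_r$ is the disjunction of three cases: $x',y'$ are mates whose link contains $r$; they are equal and store an $r$-loop; or they carry names related by $r$ in $D$.
- In a path atom, translate the labels recursively and append a final $\approx$-step.

By induction, each translated formula holds of vertices exactly when the original holds of their classes in $J/{\sim}$. The translation $\Phi'$ has polynomial size and width $O(w)$.

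By Lemma 13, a finite countermodel exists exactly when, for some $D$, a network falsifies "illegal or $\Phi'$". Theorem 3 completes the proof of Theorem 1. ∎

## 7. Finite satisfiability: proof of Theorem 2

We work with constant-free regular formulas over relations of any arity, extended by two constructs that may be nested freely.

- *Guarded negation* is $\alpha\wedge\neg\psi$. The *guard* $\alpha$ is a relational atom or an equality containing all free variables of $\psi$.
- *Guarded closure* is $[\alpha(\bar x)\wedge\beta(\bar y)\wedge\psi(\bar x,\bar y)]^*(\bar s,\bar t)$. It denotes reflexive-transitive closure on tuples. The body has no other free variables, and $\alpha,\beta$ are guards for $\bar x,\bar y$, possibly existentially quantified.

This language contains GNTC [8]. We reduce its finite satisfiability problem to finite non-entailment in ALC. Equality will be simulated by reachability, a device also used in [8].

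### Removing negation

Let $\varphi$ be the input sentence. For each negated subformula $\neg\psi(\bar x)$, introduce a relation $N_\psi(\bar x)$. Let $\theta^+$ be obtained from $\theta$ by replacing its maximal negated subformulas by these atoms. Put
$$\Phi=\bigvee_\psi\exists\bar x\,(N_\psi\wedge\psi^+).$$

We require that $\varphi^+$ holds, that $\Phi$ fails, and that $N_\psi\vee\psi^+$ holds wherever the guard of $\psi$ holds. For a relational guard $R$, we impose the last requirement on all $R$-tuples, reading each variable of $\psi$ from one fixed position at which it occurs in the guard. The requirements then take the form
$$\forall x\,\chi(x),\qquad \forall\bar z\,(R(\bar z)\to\chi_R(\bar z))\ \text{ for each }R,\qquad\neg\Phi.\tag{4}$$
Here $\chi,\chi_R,\Phi$ are negation-free, and $\bar z$ consists of distinct variables.

A model of $\varphi$ expands to a model of (4), by interpreting $N_\psi$ as the complement of $\psi$. Conversely, (4) makes $N_\psi$ and $\psi^+$ complementary on guarded tuples. By induction, each $\theta^+$ is then equivalent to $\theta$, so $\varphi$ holds.

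The formulas $\chi$ and $\chi_R$ are defined by goal predicates $G$ and $G_R$ of a polynomial-size Datalog program. It has one derived predicate for each subformula and each automaton state. Rule bodies may contain equalities, and all variables range over the domain.

### Describing derivations in ALC

For each rule $\kappa$, introduce a concept $W_\kappa$, and a role $v_{\kappa,x}$ for each of its variables $x$.

Say that a rule $\kappa'$ *serves* a body atom $B(\bar z)$ if its head predicate is $B$ when $B$ is derived, and is $G_B$ when $B$ is an input relation. Using further fresh roles, take the axioms
$$W_\kappa\sqsubseteq\exists v_{\kappa,x}.\top,\qquad
W_\kappa\sqsubseteq\bigsqcup_{\kappa'\text{ serves atom }j}\exists p_{\kappa,j,\kappa'}.W_{\kappa'},\qquad
\top\sqsubseteq\bigsqcup_{\kappa\text{ has head }G}\exists u_\kappa.W_\kappa .$$
The middle axiom is included for each relational body atom $j$ of $\kappa$. Call a $p$-edge *derived* if it belongs to a derived body atom.

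In a model $I$ of these axioms, let $\approx$ be the equivalence generated by the following compositions of roles:

- $v_{\kappa,x}^-\,;v_{\kappa,y}$, when $x,y$ are the same variable or are equated in the body of $\kappa$;
- $v_{\kappa,x}^-\,;p_{\kappa,j,\kappa'}\,;v_{\kappa',y}$, when $x$ and $y$ occupy the same position in body atom $j$ of $\kappa$ and in the head of $\kappa'$;
- $u_\kappa\,;v_{\kappa,x}$, when the head of $\kappa$ is $G(x)$.

Each element of $W_\kappa$ determines, through its $v$-successors, a unique assignment of $\approx$-classes to the variables of $\kappa$. Let $M(I)$ be the structure on the classes whose facts are the input body atoms under all these assignments.

**Lemma 14.** Condition (4) has a finite model if and only if the axioms have a finite model $I$ with no cycle of derived edges and with $M(I)\not\models\Phi$.

*Proof.* Suppose $I$ is given. By induction along the acyclic derived edges, the head of $\kappa$ is derivable in $M(I)$ under the assignment of each element of $W_\kappa$. The $u$-edges then give $\chi$ at every class. The remaining $p$-edges give $\chi_R$ at every $R$-fact. So $M(I)$ satisfies (4).

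Conversely, let $M$ be a finite model of (4), and fix $a_0\in M$. The domain of $I$ consists of the elements of $M$ and all derivable facts of derived predicates.

For each such fact, choose a rule $\kappa$ and an assignment that derive it at the earliest stage. Put the fact in $W_\kappa$. Give it $v$-edges to the assigned elements, and $p$-edges to the facts serving its body atoms. These facts exist by (4). Give each $a\in M$ a $u$-edge to $G(a)$, and each fact a $u$-edge to $G(a_0)$.

The axioms hold. Derived edges decrease the stage, so they are acyclic. The map that fixes $M$ and sends all facts to $a_0$ is constant on $\approx$-classes. It induces a homomorphism $M(I)\to M$, so $M(I)\not\models\Phi$. ∎

### Translating the query

A cycle of derived edges is expressed by a regular query of constant width. We now express $M(I)\models\Phi$ by a regular query over $I$.

Equality becomes $\approx$. Path atoms are translated recursively, with a final $\approx$-step. An atom $R(z_1,\dots,z_m)$ becomes the disjunction, over all occurrences $R(x_1,\dots,x_m)$ in bodies of rules $\kappa$, of
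$$\exists e\,\Big(W_\kappa(e)\wedge\bigwedge_i\exists y\,\big(v_{\kappa,x_i}(e,y)\wedge y\approx z_i\big)\Big).$$

Consider a guarded closure with body $\theta$. Every tuple on a nonempty $\theta$-path satisfies one of its two guards. Such a tuple is therefore determined by one element $e$ of $I$ and one of polynomially many *tags* $o$. For a relational guard, the tag specifies the guard and an occurrence of its relation in a rule body. For an equality guard, the tuple consists of copies of the class of $e$.

Let $\mathrm{rep}_o(e,\bar x)$ say that $(o,e)$ determines the classes of $\bar x$. It is written as in the display above. Form an NFA whose states are the tags, and label the transition from $o$ to $o'$ by
$$\exists\bar x\bar y\,\big(\mathrm{rep}_o(e,\bar x)\wedge\theta'(\bar x,\bar y)\wedge\mathrm{rep}_{o'}(e',\bar y)\big).$$
Here $\theta'$ is the translation of $\theta$, and the only free variables are $e,e'$. Let $\mathcal A_{o,o'}$ be this NFA with initial state $o$ and final state $o'$. Translate the closure as
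$$\bar s\approx\bar t\ \vee\ \bigvee_{o,o'}\exists e,e'\,\big(\mathrm{rep}_o(e,\bar s)\wedge\mathcal A_{o,o'}(e,e')\wedge\mathrm{rep}_{o'}(e',\bar t)\big).$$

Each closure multiplies the size by a polynomial and adds a polynomial to the width. So the final query has size $2^{\mathrm{poly}(|\varphi|)}$ and width $\mathrm{poly}(|\varphi|)$. Theorem 1 gives a 2ExpTime procedure. Hardness holds already for guarded negation first-order logic [3]. This proves part 1.

The standard translation of ICPDL has linear size and uses only unary negation and binary closure without parameters. This proves part 2.

For PDL with loops and converse, translate each program as a single path atom. Put a double negation, guarded by $x=x$, in front of every state subformula. Then each $\psi^+$ has bounded width, all arities are at most two, and no guarded closure occurs. The final query has polynomial size and bounded width, so Theorem 1 gives ExpTime. Hardness holds already for PDL, which has the finite model property [9]. This proves part 3. ∎
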